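# Optimal Convergence Rates for Renormalisation Group Flows

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how fast the derivative expansion of the exact renormalisation group can be made to converge by a choice of regulator. The observable is the anomalous dimension of the $O(N)$ model to leading order in $4-\epsilon$ dimensions, and all monotonic regulators are admitted. The smallest possible error at order $\partial^{2s}$ is $\theta_*^{\,s+o(s)}$, where $\theta_*=3^{9/4}e^2A^{-24}=0.2235\ldots$ and $A$ is Glaisher's constant. This rate is attained by smooth regulators which depend on the order and tend to Litim's optimised regulator. If the regulator is held fixed, the best rate is $0.4872\ldots$. It is attained by a Wright function cutoff, which improves on the rate $1/2$ of the exponential cutoff.

## I. Introduction

The exact renormalisation group (ERG) follows an effective action $\Gamma_k$ as an infrared scale $k$ is lowered [1]. For scalar fields and $t=\ln k$,

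$$\partial_t\Gamma_k=\tfrac12\,{\rm Tr}\,\big(\Gamma_k^{(2)}+R_k\big)^{-1}\partial_tR_k . \tag{1.1}$$

Universal quantities computed from (1.1) do not depend on the regulator $R_k$. Those computed from a truncation do, and one may try to choose $R_k$ so that successive truncations converge quickly.

Litim proposed to maximise the gap of the inverse propagator [2]. In Ref. [3] he introduced the regulator

$$R^{\rm opt}_k(q^2)=Z_k\,(k^2-q^2)\,\Theta(k^2-q^2), \tag{1.2}$$

studied its flows up to second order in the derivative expansion, and argued that it improves convergence. That work does not give a rate of convergence or a comparison of errors over all regulators. Moreover, the kink in (1.2) prevents its use from order $\partial^4$ on.

Later work has developed functional optimisation [4], the principle of minimal sensitivity [5], and numerical searches in families of regulators [6]. Balog et al. [7] found that the three-dimensional Ising exponents approach their exact values in an alternating manner through order $\partial^6$. They argued for an expansion parameter between $1/9$ and $1/4$ (see also Ref. [8]). They also conjectured that each order has a floor or ceiling which no regulator can pass.

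Results to all orders in derivatives come from perturbation theory. Morris and Tighe [9] showed that the two-loop anomalous dimension converges with ratio $1/2$ for the exponential cutoff. Morris [10] recently proved that the expansion of higher vertices diverges for this cutoff. He also found factorial divergence at two loops for cutoffs whose propagators have complex singularities. The exponential cutoff is the best behaved one in his analysis.

Here we optimise the rate over all monotonic regulators, for the anomalous dimension at the Wilson–Fisher fixed point. Let $\eta_s$ be its $\epsilon^2$ term as computed at order $\partial^{2s}$. Let $\eta=(N+2)\epsilon^2/[2(N+8)^2]$ be the exact term [11]. Define the relative error

$$E_s[R]=|\eta_s/\eta-1| . \tag{1.3}$$

A regulator is *admissible* at order $\partial^{2s}$ if the integrals defining $\eta_s$ exist; the precise condition is (2.4) below.

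**Theorem 1.** *With the infimum taken over all monotonic regulators admissible at order $\partial^{2s}$,*

$$\lim_{s\to\infty}\Big(\inf_R E_s[R]\Big)^{1/s}=\theta_*\equiv\frac{3^{9/4}\,e^2}{A^{24}}=0.2235\ldots, \tag{1.4}$$

*where $A=1.28242\ldots$ is Glaisher's constant. There are smooth, masslike, exponentially decaying regulators $R^{(s)}$ with $E_s[R^{(s)}]^{1/s}\to\theta_*$. They converge to (1.2) for every $q^2>0$, and their gap converges to the optimal one.*

**Theorem 2.** *With the minimum taken over all monotonic regulators admissible at every order,*

$$\min_R\ \limsup_{s\to\infty}E_s[R]^{1/s}=\theta_{\rm fix}\equiv e^{-\pi\tan\varphi_0}=0.4872\ldots, \tag{1.5}$$

*where $\varphi_0=0.2250\ldots$ is the root in $(0,\pi/3)$ of $(\pi-\varphi)\tan\varphi=\ln(2\cos\varphi)$. The minimum is attained by the regulator (4.7).*

Both lower bounds are uncertainty principles: a regulator cannot be well localised in momentum and in position at once. They are related to the theorems of Morgan and of Beurling and Hörmander [12]. The Mellin transform has been used for such theorems by Hedenmalm [13]. The gain from optimising anew at each order has a precedent in order-dependent mappings [14].

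In Section II we reduce the error to a product of two moments. Sections III and IV treat order-dependent and fixed regulators, each beginning with the bound for generic flows and then constructing flows that attain it. Section V contains our conclusions. Two Appendices contain a positivity proof and the evaluation of $\theta_*$.

## II. Derivative expansion

### A. Regulators

We write $R_k=Z_k\,q^2\,r(y)$ with $y=q^2/k^2$. The regulator is *monotonic* if $r$ is non-increasing, with $r\to\infty$ for $y\to0$ and $r\to0$ for $y\to\infty$. This means that modes are only ever integrated out as $k$ decreases. Equivalently,

$$\frac1{1+r(y)}=\int_0^y\rho(y')\,dy' \tag{2.1}$$

for a probability distribution $\rho$. The regulator (1.2) has $\rho=\Theta(1-y)$. The exponential regulator $r=1/(e^y-1)$ has $\rho=e^{-y}$. A regulator is *masslike* if $0<\rho(0)<\infty$.

Set $k=Z_k=1$. In four dimensions the propagator $G(q)=1/(q^2+R_k)$ obeys $\partial_tG(q)=-2\rho(q^2)$. In position space it is

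$$G(x)=\frac{F(x)}{4\pi^2x^2},\qquad F(x)=\int_0^\infty\rho(y)\,J_0(x\sqrt y)\,dy . \tag{2.2}$$

The function $F$ is also the two-dimensional Fourier transform of the probability density $\rho(p^2)/\pi$. In particular $|F|\le F(0)=1$. We introduce the moments

$$m_j=\int_0^\infty\rho(y)\,y^j\,dy,\qquad a_j=\int_0^\infty F(x)^2\,x^{2j-1}\,dx . \tag{2.3}$$

Admissibility at order $\partial^{2s}$ means

$$m_s<\infty,\qquad a_s<\infty . \tag{2.4}$$

The lower moments are then finite as well. Plancherel's theorem gives $a_1=2\int\rho^2dy$, so an admissible $\rho$ is a square integrable density. For (1.2) one has $F=2J_1(x)/x$ and $a_2=\infty$.

### B. Anomalous dimension

Consider the $O(N)$ model with interaction $\lambda(\phi^2)^2/4!$. At order $\partial^{2s}$, each vertex is replaced by its Taylor polynomial of degree $2s$ in the momenta. We solve the fixed point equations as power series in $\epsilon$, following the two-loop calculation of Ref. [9].

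The one-loop flow of $\lambda$ is unaffected by the truncation [9], so $\lambda=48\pi^2\epsilon/(N+8)+O(\epsilon^2)$. The mass is $O(\lambda)$, and vertices with six or more legs are $O(\lambda^3)$. Neither contributes to the anomalous dimension at order $\lambda^2$.

The momentum dependence of the four-point vertex starts at order $\lambda^2$, with the bubble $B(p)=\int_qG(q)G(q+p)$. For $j\ge1$, the flow of the $p^{2j}$ coupling is the $t$-derivative of the corresponding Taylor coefficient of $B$, which scales as $k^{-2j}$. Scale invariance excludes an integration constant. The truncation therefore replaces $B(p)-B(0)$ by its Taylor polynomial of degree $2s$.

At vanishing field, and up to terms independent of $p$, the two-point function flows as

$$\partial_t\Gamma^{(2)}_k(p)=\frac{N+2}3\,\lambda^2\int_q\rho(q^2)\,B(q+p). \tag{2.5}$$

The $p^2$ term is obtained by replacing $B(q+p)$ with $\tfrac18p^2\nabla^2B(q)$, where

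$$\nabla^2B(q)=-\int d^4x\,x^2\,G(x)^2\cos(q\cdot x).$$

The angular average of the cosine is $2J_1(u)/u$ with $u=x\sqrt y$. Without truncation we obtain

$$-\partial_t\ln Z_k=\frac{(N+2)\lambda^2}{6(16\pi^2)^2}\int_0^\infty\!dx\int_0^\infty\!dy\;F(x)^2\rho(y)\sqrt y\,J_1(x\sqrt y). \tag{2.6}$$

The double integral equals $-\int F^2F'dx=1/3$, which reproduces $\eta$.

With truncation, $J_1(u)$ is replaced by $\sum_{j=1}^s(-1)^{j-1}t_j(u)$, where $t_j(u)=(u/2)^{2j-1}/[j!\,(j-1)!]$. Hence

$$\frac{\eta_s}\eta=\sum_{j=1}^s(-1)^{j-1}T_j,\qquad T_j=\frac{3\,m_j\,a_j}{2^{2j-1}\,j!\,(j-1)!}. \tag{2.7}$$

This explains the condition (2.4). The $T_j$ are invariant under rescalings of $k$. For the exponential regulator $T_j=3/2^j$, in agreement with Refs. [9,10].

### C. Truncation error

We must exclude that the error is made small by a cancellation.

**Lemma 1.** *For every admissible regulator, $E_{s-1}+E_s=T_s$, where $E_0=1$. For $s\ge2$,*

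$$\frac1{700\,s^2}\Big(T_s-\frac3{s!\,(s-1)!}\Big)\le E_s\le T_s . \tag{2.8}$$

*Proof.* Define the remainder of the cosine series,

$$c_s(b)=(-1)^{s-1}\Big[\sum_{j=0}^{s-1}\frac{(-b^2)^j}{(2j)!}-\cos b\Big].$$

It is even in $b$, and $c_1=1-\cos b\ge0$. For $s\ge2$ and $b\ge0$,

$$c_s(b)=\int_0^b\frac{(b-w)^{2s-3}}{(2s-3)!}\,(1-\cos w)\,dw\ \ge0 .$$

Let $\xi$ be the cosine of the angle between $q$ and $x$, so that $J_1(u)=\frac u2\langle\cos u\xi\rangle$ and $\langle\xi^2\rangle=\frac14$. Then (2.6) and (2.7) give

$$(-1)^{s-1}\Big(\frac{\eta_s}\eta-1\Big)=3\int dx\,dy\;F^2\rho\,\sqrt y\;\frac u2\,\langle c_s(u\xi)\rangle\ \ge0 . \tag{2.9}$$

The left-hand side is therefore $E_s$. This proves $E_{s-1}+E_s=T_s$ and the upper bound.

For the lower bound, restrict the integral for $c_s$ to $w\le b/2s$. Using $w-\sin w\ge\frac17w\min(w^2,1)$, we find

$$c_s(b)\ge\frac1{14e}\,\min\Big(\frac{b^2}{4s^2},1\Big)\frac{b^{2s-2}}{(2s-2)!}.$$

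Since $\langle\xi^{2s}\rangle\ge\frac14\langle\xi^{2s-2}\rangle$, it follows that $\frac u2\langle c_s(u\xi)\rangle\ge t_s(u)/(700s^2)$ for $u\ge1$. Now $T_s=3\int dx\,dy\,F^2\rho\sqrt y\,t_s(u)$. The region $u<1$ contributes at most $3\int_0^1t_s\,du\le3/[s!(s-1)!]$ to this integral, and (2.8) follows. ∎

It thus suffices to prove both theorems with $T_s$ in place of $E_s$. We put

$$X_s=\tfrac14\,a_s^{1/s},\qquad Y_s=m_s^{1/s},$$

so that

$$T_s^{1/s}=\Big(\frac{6s}{s!^2}\Big)^{1/s}X_sY_s=\frac{e^2X_sY_s}{s^2}\,\big(1+o(1)\big), \tag{2.10}$$

where the $o(1)$ is independent of the regulator.

### D. Mellin transform

Both moments control a single analytic function. Let

$$M(z)=\int_0^\infty\rho(y)\,y^z\,dy,\qquad H(z)=\frac{M(z)}{\Gamma(1+z)} . \tag{2.11}$$

Since $\rho\in L^2$, these are analytic for $-\frac12<{\rm Re}\,z<s$. For $0<{\rm Re}\,w<\frac14$, the Mellin transform of $J_0$ and Fubini's theorem give

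$$\Gamma(w)\,H(-w)=2\int_0^\infty F(x)\Big(\frac x2\Big)^{2w}\frac{dx}x . \tag{2.12}$$

**Lemma 2.** *(a) For a regulator admissible at order $\partial^{2s}$, $H$ continues analytically to $-s/2<{\rm Re}\,z<s$, and*

$$|M(z)|\le Y_s^{{\rm Re}\,z}\qquad\text{for }0\le{\rm Re}\,z\le s, \tag{2.13}$$

$$|\Gamma(w)H(-w)|\le(2+1/\sigma)\,X_s^{\sigma}\qquad\text{for }0<\sigma={\rm Re}\,w\le\tfrac{s-1}2 . \tag{2.14}$$

*(b) Conversely, let $\rho$ be bounded. Suppose that $\Gamma(w)H(-w)$ continues analytically to ${\rm Re}\,w>0$ and decays exponentially in closed vertical strips. If for some $\sigma\ge(s+1)/2$*

$$\frac1{2\pi}\int|\Gamma(\sigma+i\tau)\,H(-\sigma-i\tau)|\,d\tau\le X^\sigma ,$$

*then $|F(x)|\le\min\{1,(4X/x^2)^\sigma\}$ and $X_s\le X$.*

*Proof.* The bound (2.13) is Jensen's inequality. For (2.14), split (2.12) at $x^2=4X_s$. Below this point $|F|\le1$ gives $X_s^\sigma/\sigma$. Above it, the Cauchy–Schwarz inequality gives $2X_s^\sigma/\sqrt{2s-4\sigma}$. The same estimate provides the continuation.

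For (b), invert (2.12) and move the contour to ${\rm Re}\,w=\sigma$. The resulting bound on $F$ gives $a_s\le(4X)^s\big[\frac1{2s}+\frac1{4\sigma-2s}\big]\le(4X)^s$. ∎

## III. Order-dependent regulators

### A. Generic flows

We first prove the lower bound in Theorem 1. For integers $n\ge1$ and $j\ge0$ define

$$P_j(z)=\prod_{i=1}^n(3jn+i+z),\qquad Q_j(z)=\prod_{i=1}^n(3jn+2n+i-z). \tag{3.1}$$

Their zeros are successive mirror images in the two boundaries of the strip $-n/2\le{\rm Re}\,z\le n$. Consequently,

$$|P_j|=|Q_j|\ \text{ on }{\rm Re}\,z=n,\qquad|Q_j|=|P_{j+1}|\ \text{ on }{\rm Re}\,z=-n/2 . \tag{3.2}$$

Take $n=s-1$, fix an integer $K\ge0$, and consider

$$\Xi(z)=M(z)\prod_{j=0}^K\frac{P_j(z)}{Q_j(z)} .$$

Because $MP_0=\Gamma(z+n+1)H(z)$, this function is analytic in the strip. It grows at most polynomially there. Indeed, $M$ is bounded for $-\frac14\le{\rm Re}\,z\le n$, and (2.14) with Stirling's formula covers the rest.

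On the right boundary, (2.13) and (3.2) give $|\Xi|\le Y_s^n$. On the left boundary $|\Gamma(z+n+1)|=|z+n|\,|\Gamma(-z)|$, so (2.14) and (3.2) give

$$|\Xi(z)|\le4X_s^{n/2}\,\frac{|z+n|}{|Q_K(z)|}\le\frac{4(3K+4)\,n\,X_s^{n/2}}{Q_K(-n/2)} .$$

In the second step we bounded $|z+n|$ by the modulus of the last factor of $Q_K$, and the other factors by their values on the real axis.

The origin lies one third of the way across the strip. By the three-lines theorem [15], $|\Xi(0)|^3$ is at most the square of the left bound times the right bound. Since $M(0)=1$,

$$(X_sY_s)^n\ \ge\ \frac{Q_K(-n/2)^2}{16(3K+4)^2n^2}\prod_{j=0}^K\frac{P_j(0)^3}{Q_j(0)^3}. \tag{3.3}$$

The right-hand side does not depend on the regulator.

The logarithms of these products are Riemann sums. Write

$$\ell(a)=\int_a^{a+1}\ln v\,dv,\qquad C_K=\sum_{j=0}^K\ell(3j)-\sum_{j=0}^{K-1}\ell(3j+2). \tag{3.4}$$

Then (2.10) and (3.3) yield

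$$\liminf_{s\to\infty}\frac1s\ln\inf_RT_s\ \ge\ 2+3C_K-3\,\ell(3K+2)+2\,\ell(3K+\tfrac52). \tag{3.5}$$

We now let $K\to\infty$. For fixed $a$ one has $\ell(3K+a)=\ln3K+o(1)$, and Appendix B shows that

$$\lim_{K\to\infty}\big(2+3C_K-\ln3K\big)=\ln\theta_* . \tag{3.6}$$

This proves the lower bound.

### B. Optimised flows

The proof suggests choosing $M$ so that $\Xi$ is nearly constant. Such an $M$ has zeros on the positive real axis, and the corresponding $\rho$ changes sign. We now restore positivity without changing the rate.

Fix $K\ge0$ and $0<\delta<\frac14$. For large $s$ put $n=\lceil(1+\delta)s\rceil$ and $h=\lfloor\delta n\rfloor$. Let $\tilde P_j$ and $\tilde Q_j$ be the products (3.1) restricted to $h<i\le n$. They still obey (3.2). Define

$$\Psi(z)=D\,e^{\delta z^2/n}\,\frac{\prod_{j=0}^{K-1}\tilde Q_j(z)}{\prod_{j=0}^K\tilde P_j(z)},\qquad D=\frac{\prod_{j=0}^K\tilde P_j(0)}{\prod_{j=0}^{K-1}\tilde Q_j(0)}, \tag{3.7}$$

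so that $\Psi(0)=1$. Our candidate is

$$M_0(z)=\frac{(s+1)\,\Psi(z)}{(1+z)(s+1-z)},\qquad\rho_0(y)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}M_0(z)\,y^{-z-1}dz . \tag{3.8}$$

Below, $C$ and $c$ denote positive constants which may depend on $K$ and $\delta$, but not on $s$.

**Lemma 3.** *Let $L=\ln\Psi$. For sufficiently large $s$:*

1. *$L$ is convex on $[-h/2,n]$, and $|L'(0)|\le C$. Moreover $|L''(z)|\le C/n$ for $-h/2\le{\rm Re}\,z\le n$.*
2. *The function $\rho_0$ obeys $0<\rho_0(y)\le\Psi(-1)/(1-e^{-cn})$ for all $y\ge0$.*

The proof is given in Appendix A. As $M_0(0)=1$, the function $\rho_0$ is a probability density.

The left poles of $M_0$ are simple and lie at negative integers, and $M_0$ has Gaussian decay in vertical strips. Moving the contour to the left shows that $\rho_0$ is smooth on $[0,\infty)$. The poles cancel in $H=M_0/\Gamma(1+z)$, so Lemma 2(b) applies with any $\sigma$. In particular, the transform $F_0$ of $\rho_0$ decays faster than any power.

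We write $o_\delta(1)$ for terms whose upper limit in modulus, as $s\to\infty$, tends to zero with $\delta$ at fixed $K$. Riemann sums give

$$\ln D=(n-h)\ln n+n\,[C_K+o_\delta(1)],\qquad\ln\tilde P_K(n)=(n-h)\ln n+n\,[\ell(3K+1)+o_\delta(1)] .$$

*Momentum space.* We have $M_0(s)=\Psi(s)$, and convexity gives $\Psi(s)^{1/s}\le\Psi(n)^{1/n}$. By (3.2), $\Psi(n)=e^{\delta n}D/\tilde P_K(n)$. Therefore

$$\ln Y_s\le C_K-\ell(3K+1)+o_\delta(1). \tag{3.9}$$

*Position space.* On the line $z=-w=-n/2+i\tau$ we have

$$\Big|\frac{\Gamma(w)}{\Gamma(1-w)}\Big|=\prod_{i=1}^{n-1}|z+i|\le(n+|\tau|)^h\,|\tilde P_0(z)| .$$

On the same line $|M_0|\le|\Psi|$, and (3.2) gives $|\tilde P_0\Psi|=D\,e^{\delta n/4-\delta\tau^2/n}$. Hence

$$|\Gamma(w)H(-w)|\le D\,n^h\exp\big(\delta n/4+\delta|\tau|-\delta\tau^2/n\big).$$

Integrating over $\tau$, we see that Lemma 2(b) holds with $\sigma=n/2$ and

$$\ln X=2\ln s+2C_K+o_\delta(1). \tag{3.10}$$

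*Exponential decay.* The density $\rho_0$ has a power-law tail, which we remove by setting

$$\rho(y)=\mathcal N^{-1}\,e^{-y/s}\rho_0(y). \tag{3.11}$$

The normalisation obeys $1\ge\mathcal N\ge1-M_0(1)/s\to1$, so (3.9) is unaffected.

The new $F$ is the two-dimensional convolution of $F_0/\mathcal N$ with $(s/4\pi)e^{-sx^2/4}$. Splitting this kernel at radius $\delta x$ gives

$$\mathcal N\,|F(x)|\le\min\Big\{1,\Big(\frac{4X}{(1-\delta)^2x^2}\Big)^{n/2}\Big\}+e^{-s\delta^2x^2/4}.$$

It follows that $\mathcal N^2a_s\le2\,[4X/(1-\delta)^2]^s+(2/\delta^2)^s$. The second term is negligible because $X$ grows as $s^2$. Thus $\ln X_s$ is bounded by the right-hand side of (3.10).

The regulator (3.11) is smooth, masslike, exponentially decaying and admissible at every order. Combining (2.10), (3.9) and (3.10),

$$\frac1s\ln T_s\le2+3C_K-\ell(3K+1)+o_\delta(1). \tag{3.12}$$

As $\delta\to0$ and then $K\to\infty$, the right-hand side tends to $\ln\theta_*$ by (3.6). This proves (1.4).

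*Limit of the regulators.* Rescale $k$ so that $y$ is measured in units of $y_1=e^{L'(0)}$. By Lemma 3, $y_1^{-z}\Psi(z)\to1$ for each fixed $z$, so

$$y_1^{-i\tau}M_0(i\tau)\to\frac1{1+i\tau}.$$

The limit is the characteristic function of $\ln y$ for $\rho=\Theta(1-y)$. The factor in (3.11) changes the distribution by $o(1)$ in total variation. By Lévy's continuity theorem, $1/(1+r)\to\min(y,1)$ uniformly in $y$. Hence the regulators converge to (1.2) for $q^2>0$.

In the same units, Lemma 3 gives $\sup\rho\le1+o(1)$. By (2.1), the gap $\inf_y\,y(1+r)$ is at least $1-o(1)$. The optimal gap of Ref. [3] is the upper bound $2c_B$, where $r(c_B)=1$, and here $c_B\to\frac12$. So the gap becomes optimal.

All of these limits hold for each fixed $K$ and $\delta$. Letting $K\to\infty$ and $\delta\to0$ sufficiently slowly with $s$ gives the sequence $R^{(s)}$. This completes the proof of Theorem 1. ∎

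### C. Discussion

By (2.9), the truncations of odd $s$ lie above $\eta$ and those of even $s$ lie below it, whatever the regulator. Theorem 1 locates, at large order, the floors and ceilings conjectured in Ref. [7] for this observable. No tuning of any number of regulator parameters can gain more than a factor $1/\theta_*=4.47\ldots$ per order asymptotically. In particular, a rate of $1/9$ is impossible at order $\epsilon^2$. This does not contradict the low-order data of Ref. [7], which refer to three dimensions.

The theorem also gives a precise sense in which (1.2) is optimal at large order. It cannot itself be used beyond order $\partial^2$, but it is the limit of regulators whose rate cannot be improved. The way the limit is taken matters, since the rate depends on high derivatives and on exponentially small tails of $\rho$.

A simpler family comes close to the optimum. Take $r/(1+r)=(1-y)^s\,\Theta(1-y)$, which is (1.2) for $s=1$. Then $F=s!\,(2/x)^sJ_s(x)$ and $m_s=s!^2/(2s)!$. Using $\int_0^\infty J_s^2\,dx/x=1/2s$, one finds $T_s=3\,s!^2/(2s)!$. The rate is $1/4$, which is also the value of (3.12) at $K=0$.

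## IV. Fixed regulators

### A. Generic flows

Let one regulator be admissible at every order. Then $H$ is entire with $H(0)=1$, and $u=\ln|H|$ is subharmonic. Choose a finite $\theta>\limsup T_s^{1/s}$; if there is none, there is nothing to prove. We show that $\theta\ge\theta_{\rm fix}$.

The function $\mu(p)=p^{-1}\ln M(p)$ is non-decreasing for $p>0$. By (2.10), for all large integers $s$,

$$\ln X_s\le\ln\theta+2\ln s-2-\mu(s). \tag{4.1}$$

Since $F$ is continuous with $F(0)=1$, the $X_s$ are bounded away from zero. Hence

$$\kappa=\liminf_{p\to\infty}\frac{\mu(p)}{\ln p}$$

lies in $[0,2]$. We put $\beta=1-\kappa$.

Fix $0\le\varphi\le\pi/3$ and set $\gamma=2\cos\varphi\ge1$. Define $\omega(\alpha)=\sin(\pi-\varphi-|\alpha|)$ for $|\alpha|\le\pi-\varphi$, and $\omega=0$ on the rest of the circle. Then

$$\omega''+\omega=\gamma\,\delta(\alpha)+\delta(\alpha-\pi+\varphi)+\delta(\alpha+\pi-\varphi).$$

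Write $z=pe^{i\alpha}$. We apply Green's identity to $u$ and to the non-negative function $(1/p-p/\Lambda^2)\,\omega(\alpha)$ on an annulus $p_0<p<\Lambda$. The inner circle is fixed and contains no zero of $H$. Since $\nabla^2u\ge0$, we obtain a variant of Carleman's formula [15],

$$\int_{p_0}^\Lambda\Big(\frac1{p^2}-\frac1{\Lambda^2}\Big)S(p)\,dp+\frac2\Lambda\int_{-\pi}^{\pi}u(\Lambda e^{i\alpha})\,\omega(\alpha)\,d\alpha\ \ge\ -O(1), \tag{4.2}$$

where $S(p)=u(-pe^{i\varphi})+u(-pe^{-i\varphi})+\gamma\,u(p)$.

We estimate both terms using Stirling's formula in the form $\ln|\Gamma(w)|={\rm Re}\,(w\ln w-w)+O(\ln|w|)$ for ${\rm Re}\,w\ge0$.

*The rays.* On the positive axis, $u(p)=p\,[\mu(p)-\ln p+1]+O(\ln p)$. On the other two rays, use (2.14) and (4.1) with $\sigma=\gamma p/2$ and $s=\lceil\gamma p\rceil+1$. Since $\mu(s)\ge\mu(\gamma p)$,

$$u(-pe^{\pm i\varphi})\le\frac{\gamma p}2\big[\ln\theta+2\ln\gamma+\ln p-1-\mu(\gamma p)+\varphi\tan\varphi\big]+O(\ln p).$$

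Adding the three contributions,

$$S(p)\le\gamma p\,\big[\ln\theta+2\ln\gamma+\varphi\tan\varphi-\big(\mu(\gamma p)-\mu(p)\big)\big]+O(\ln p). \tag{4.3}$$

The difference $\mu(\gamma p)-\mu(p)$ is non-negative. Restricting its integral to $p\le\Lambda'=\Lambda/\ln\Lambda$ gives

$$\int_{p_0}^\Lambda\Big(1-\frac{p^2}{\Lambda^2}\Big)\big[\mu(\gamma p)-\mu(p)\big]\frac{dp}p\ \ge\ (1-o(1))\big[\mu(\Lambda')\ln\gamma-O(1)\big]\ \ge\ \kappa\ln\gamma\,\ln\Lambda-o(\ln\Lambda).$$

The first term of (4.2) is therefore at most

$$\gamma\,\big[\ln\theta+(1+\beta)\ln\gamma+\varphi\tan\varphi\big]\ln\Lambda+o(\ln\Lambda). \tag{4.4}$$

*The circle.* For ${\rm Re}\,z\ge0$ use $|M(z)|\le e^{\mu(\Lambda)\,{\rm Re}\,z}$. For ${\rm Re}\,z<0$ use (2.14) and (4.1) with $s=\lceil2\Lambda\rceil+1$. In both cases,

$$u(\Lambda e^{i\alpha})\le\Lambda\cos\alpha\,[\mu(\Lambda)-\ln\Lambda]+O(\Lambda)+\ln\Big(2+\frac1{\Lambda|\cos\alpha|}\Big).$$

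The last term is integrable, and $\int\omega(\alpha)\cos\alpha\,d\alpha=(\pi-\varphi)\sin\varphi$. Let $\Lambda\to\infty$ along a sequence on which $\mu(\Lambda)/\ln\Lambda\to\kappa$. The second term of (4.2) is then at most

$$-\gamma\,\beta\,(\pi-\varphi)\tan\varphi\,\ln\Lambda+o(\ln\Lambda). \tag{4.5}$$

Inserting (4.4) and (4.5) into (4.2), we conclude that

$$\ln\theta\ \ge\ -(1+\beta)\ln(2\cos\varphi)+\big[\beta(\pi-\varphi)-\varphi\big]\tan\varphi \tag{4.6}$$

for every $\varphi\in[0,\pi/3]$. We now choose $\varphi$ according to the value of $\beta$. Let $f(\varphi)=\pi\ln(2\cos\varphi)/(\pi-\varphi)$.

- If $0\le\beta\le\frac12$, take $\varphi=\pi\beta/(1+\beta)$. The last bracket vanishes, and $\ln\theta\ge-f(\varphi)$.
- If $\beta<0$, take $\varphi=0$. Then $\ln\theta\ge-\ln2=-f(0)$.
- If $\beta>\frac12$, take $\varphi=\pi/3$. Then $\ln\theta\ge0=-f(\pi/3)$.

In all cases $\ln\theta\ge-\max_{[0,\pi/3]}f$. The derivative $f'$ has the sign of $\ln(2\cos\varphi)-(\pi-\varphi)\tan\varphi$, which is strictly decreasing and changes sign on this interval. The maximum is therefore $f(\varphi_0)=\pi\tan\varphi_0$. This proves the lower bound in Theorem 2.

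### B. Optimised flows

Set $\beta=\varphi_0/(\pi-\varphi_0)=0.0772\ldots$ and define a regulator by the Wright function

$$\frac{r(y)}{1+r(y)}=\sum_{j=0}^\infty\frac{(-y)^j}{j!\,\Gamma(1-\beta j)} . \tag{4.7}$$

For $\beta=0$ this would be the exponential regulator. The corresponding $\rho$ is the M-Wright function. For $0\le\beta<1$ it is known to be a bounded probability density on $[0,\infty)$, with [16]

$$M(z)=\frac{\Gamma(1+z)}{\Gamma(1+\beta z)},\qquad{\rm Re}\,z>-1 . \tag{4.8}$$

Stirling's formula gives

$$\ln Y_s=(1-\beta)(\ln s-1)-\beta\ln\beta+o(1). \tag{4.9}$$

By the reflection formula, $\pi\,\Gamma(w)H(-w)=\Gamma(w)\Gamma(\beta w)\sin\pi\beta w$. This is analytic for ${\rm Re}\,w>0$ and decays exponentially in vertical strips. For $w=\sigma(1\pm i\tan\alpha)$ with $0\le\alpha<\pi/2$ and large $\sigma$,

$$\ln|\Gamma(w)H(-w)|\le\sigma\big[(1+\beta)(\ln\sigma-1)+\beta\ln\beta+g(\alpha)\big]+O(1),$$

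$$g(\alpha)=\pi\beta\tan\alpha-(1+\beta)\,(\ln\cos\alpha+\alpha\tan\alpha).$$

As a function of $\tan\alpha$, $g$ has derivative $\pi\beta-(1+\beta)\alpha$. It is thus concave, decreases linearly at infinity, and has its maximum $-(1+\beta)\ln\cos\varphi_0$ at $\alpha=\varphi_0$. The integral over ${\rm Im}\,w$ costs only a factor $O(\sigma)$. Lemma 2(b) with $\sigma=(s+1)/2$ now gives

$$\ln X_s\le(1+\beta)\Big(\ln\frac s{2\cos\varphi_0}-1\Big)+\beta\ln\beta+o(1). \tag{4.10}$$

In particular, (4.7) is admissible at every order. From (2.10), (4.9) and (4.10),

$$\limsup_{s\to\infty}\frac1s\ln T_s\le-(1+\beta)\ln(2\cos\varphi_0)=-f(\varphi_0).$$

This completes the proof of Theorem 2. ∎

### C. Discussion

Ref. [10] counts derivatives with a parameter $\Delta$, so that (2.7) becomes a power series with terms $\pm T_j\Delta^j$. For the exponential cutoff its radius of convergence is $2$. Theorem 2 shows that the largest possible radius is $1/\theta_{\rm fix}=2.05\ldots$. The exponential cutoff is therefore not optimal for this observable, although it is within three percent of the optimum.

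The improvement comes from a trade-off. A cutoff slightly steeper than the exponential one lowers the moments $m_s$ and raises the moments $a_s$. Since $f'(0)>0$, the gain initially outweighs the loss.

Comparing the two theorems, $\theta_{\rm fix}$ is more than twice $\theta_*$. An asymptotic rate near $1/4$ is thus available only if the regulator changes with the order. Re-optimising at each order, as is done with the principle of minimal sensitivity, is necessary to reach it.

## V. Conclusions and outlook

For the leading anomalous dimension near four dimensions, we have found the best convergence rates of the derivative expansion over all monotonic regulators. They are $\theta_*=0.2235\ldots$ if the regulator may depend on the order, and $\theta_{\rm fix}=0.4872\ldots$ if it may not. In both cases we have constructed regulators attaining the bound. The order-dependent ones extend the optimised flows of Ref. [3] to all orders in derivatives and tend to the regulator introduced there.

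The results concern one observable at order $\epsilon^2$. They fix the exponential rate, and not the best regulator at a given low order. The lower bounds constrain any estimate of convergence that is meant to hold coefficient by coefficient in $\epsilon$. The upper bounds do not imply convergence of other vertices or of higher loop orders, where Ref. [10] finds divergences for fixed cutoffs.

The natural next case is the correlation length exponent. It involves the one-loop six-point vertex, which converges more slowly for the exponential cutoff [9,10] and is cubic in the propagator. It would also be interesting to know how far order-dependent regulators can postpone or remove the divergences of higher vertices.

## Appendix A: Positivity

We prove Lemma 3. In the strip $-h/2\le{\rm Re}\,z\le n$, all zeros and poles of $\Psi$ are at distance at least $h/2$. There are at most $(2K+1)n$ of them. Hence

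$$|L'(0)|\le C,\qquad|L''(z)|\le C/n,\qquad|L'''(z)|\le C/n^2 . \tag{A.1}$$

Apart from the Gaussian and a constant, $\Psi$ is a product of factors $(2n+b-z)/(b+z)$ and $1/(b+z)$ with $b>h$. For $\sigma\in[-h/2,n]$ we have $2n+b-\sigma\ge b+\sigma>0$. Each factor is therefore log-convex in $\sigma$, and its modulus at $\sigma+i\tau$ is non-increasing in $|\tau|$. It follows that

$$L''(\sigma)\ge2\delta/n,\qquad|\Psi(\sigma+i\tau)|\le\Psi(\sigma)\,e^{-\delta\tau^2/n}. \tag{A.2}$$

This proves the first part of the lemma.

Define the real function

$$\psi(v)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\Psi(z)\,e^{-zv}\,dz .$$

Moving the contour to ${\rm Re}\,z=\sigma\in[-h/2,n]$ gives, for all $v$,

$$|\psi(v)|\le C\sqrt n\;e^{L(\sigma)-\sigma v}. \tag{A.3}$$

Let $v_-=L'(-h/2)$ and $v_+=L'(n)$. Each $v\in[v_-,v_+]$ equals $L'(\sigma)$ for a unique $\sigma$. Put $I(v)=\sigma v-L(\sigma)$, so that $I'(v)=\sigma$.

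Take the contour through this saddle point and substitute $\tau=\sqrt n\,\zeta$. By (A.1), the normalised integrand is $\exp[-nL''(\sigma)\zeta^2/2+O(|\zeta|^3/\sqrt n)]$. By (A.2), it is dominated by $e^{-\delta\zeta^2}$. Since $2\delta\le nL''(\sigma)\le C$, we obtain uniformly on $[v_-,v_+]$

$$\psi(v)=\frac{1+o(1)}{\sqrt{2\pi L''(\sigma)}}\;e^{-I(v)}\ \ge\ c\sqrt n\;e^{-I(v)} . \tag{A.4}$$

Thus $\psi$ can be negative only outside this interval.

Let $\chi$ be any positive function with $-(s+1)\le(\ln\chi)'\le1$. We claim that the positive and negative parts of $\psi$ obey

$$\psi_-*\chi\ \le\ e^{-cn}\;\psi_+*\chi\qquad\text{everywhere.} \tag{A.5}$$

Fix the argument $v_0$ of the convolutions and write $W(v)=\chi(v_0-v)$, so that $-1\le(\ln W)'\le s+1$.

*Right tail.* Let $v_1=L'(s+1)$. For $v\ge v_1$ we have $W(v)\le W(v_1)e^{(s+1)(v-v_1)}$. Using (A.3) with $\sigma=n$,

$$\int_{v_+}^\infty|\psi|\,W\,dv\le C\sqrt n\;W(v_1)\,e^{-I(v_+)+(s+1)(v_+-v_1)} .$$

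By (A.2) and $n-s-1\ge cn$,

$$I(v_+)-I(v_1)-(s+1)(v_+-v_1)=\int_{s+1}^n(\sigma-s-1)\,L''(\sigma)\,d\sigma\ \ge\ cn .$$

On the interval $[v_1-1/n,v_1]$, which lies in $[v_-,v_+]$, both $I$ and $\ln W$ vary by at most $1$. By (A.4), this interval contributes at least $c\,n^{-1/2}W(v_1)e^{-I(v_1)}$ to $\psi_+*\chi$. The right tail is exponentially smaller.

*Left tail.* Let $v_2=L'(-1)$. For $v\le v_2$ we have $W(v)\le W(v_2)e^{v_2-v}$. Using (A.3) with $\sigma=-h/2$,

$$\int_{-\infty}^{v_-}|\psi|\,W\,dv\le C\sqrt n\;W(v_2)\,e^{-I(v_-)+v_2-v_-} .$$

Here

$$I(v_-)-I(v_2)+v_--v_2=\int_{-h/2}^{-1}(-1-\sigma)\,L''(\sigma)\,d\sigma\ \ge\ cn .$$

The interval $[v_2,v_2+1/n]$ contributes at least $c\,n^{-1/2}W(v_2)e^{-I(v_2)}$ to $\psi_+*\chi$, so the left tail is exponentially smaller as well. This proves (A.5).

Now take $\chi(v)=\min(e^v,e^{-(s+1)v})$, for which

$$\int\chi(v)\,e^{zv}\,dv=\frac{s+2}{(1+z)(s+1-z)} .$$

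Comparison with (3.8) gives

$$y\,\rho_0(y)=\frac{s+1}{s+2}\,(\psi*\chi)(\ln y),$$

which is positive by (A.5). At the origin, the residue at $z=-1$ gives $\rho_0(0)=\frac{s+1}{s+2}\Psi(-1)>0$.

Finally, $\chi(v)\le e^v$ implies $\rho_0\le\int\psi_+e^{-v}dv$. Applying (A.5) to the kernel $e^v$ gives

$$(1-e^{-cn})\int\psi_+\,e^{-v}dv\ \le\ \int\psi\,e^{-v}dv=\Psi(-1).$$

This proves the second part. ∎

## Appendix B: The constant $\theta_*$

Let $G_j=j\ln j$ with $G_0=0$, so that $\ell(j)=G_{j+1}-G_j-1$. From (3.4),

$$C_K=-1+\sum_{j=1}^K\big(G_{3j+1}-2G_{3j}+G_{3j-1}\big)=-1+\sum_{j=1}^{3K+1}G_j-9\sum_{j=1}^KG_j-\tfrac92K(K+1)\ln3 .$$

Glaisher's constant is defined by

$$\sum_{j=1}^KG_j=\Big(\frac{K^2}2+\frac K2+\frac1{12}\Big)\ln K-\frac{K^2}4+\ln A+o(1).$$

We use this at $K$ and at $3K$, together with $G_{3K+1}=(3K+1)\ln3K+1+o(1)$. The result is

$$C_K=\tfrac13\ln K+\tfrac{13}{12}\ln3-8\ln A+o(1).$$

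Therefore

$$2+3C_K-\ln3K\ \longrightarrow\ 2+\tfrac94\ln3-24\ln A=\ln\theta_* ,$$

which is (3.6). With $\ln A=0.2487545\ldots$ one has $\ln\theta_*=-1.4982\ldots$.
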